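\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\theoremstyle{remark}
\newtheorem{obs}{\sc Remark}[section]
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{A short proof of Markov's theorem on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Castillo's analogue, for paraorthogonal polynomials on the unit circle, of Markov's theorem on the monotonicity of zeros. Instead of differentiating the zeros, we compare two values of the parameter by inserting one trigonometric polynomial into the two Szeg\H{o} quadrature formulas.
\end{abstract}
\maketitle

\section{Introduction}

Markov's theorem of 1886 \cite{M86} says that the zeros of the polynomials orthogonal with respect to a weight $\omega(x;t)$ on a real interval increase with $t$ whenever $\partial_t\log\omega(x;t)$ increases with $x$ (see \cite[Section 6.12]{S75}). For paraorthogonal polynomials on the unit circle (POPUC), Castillo \cite[Theorem 3.1]{C22}\footnote{All references to statements in \cite{C22} are to the arXiv version.} proved, under some regularity assumptions, the following \emph{circular Markov theorem with a fixed zero}:
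\begin{quote}
\emph{If a POPUC associated with $\omega(\theta;t)\,\dd\mu(\theta)$ vanishes at $e^{i\theta_0}$ for all $t$, and
\begin{equation}\label{A}
A(\theta;t)=\frac{1}{\omega(\theta;t)}\frac{\partial\omega}{\partial t}(\theta;t)
\end{equation}
increases strictly with $\theta$ on $(\theta_0,\theta_0+2\pi)$, then its other zeros move strictly counterclockwise as $t$ increases.}
\end{quote}

A hypergeometric family had been treated by Dimitrov and Sri Ranga \cite{DR13}, and the case $\dd\mu(\theta)=\dd\theta$, $\theta_0=0$ by Lun \cite{L19}. The only proof of the general statement known to us is Castillo's, on which the extension to moving mass points by Gordillo-N\'u\~nez and Suzuki \cite{GS24} also rests. It applies the implicit function theorem, turns both partial derivatives of the POPUC into integrals, and differentiates an orthogonality relation, in order to reach a formula for the velocity of a zero. The proofs on the real line in \cite{M86,S75,KP87,CCR} pass through such a formula too. A comparison of two given weights is obtained only afterwards, by joining them with a segment (see \cite[Theorem 6.12.2]{S75} and \cite[Corollary 3.2]{C22}).

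We compare two weights directly. This removes the implicit function theorem, the differentiation under the integral sign and the velocity formula; all that remains is to check the sign of one trigonometric polynomial. The tool is Szeg\H{o} quadrature. It is set aside in the introduction of \cite{C22} as too weak for the problem, but its degree of exactness turns out to be just enough.

The ingredients are classical. On the real line, the use of quadrature was suggested by Stieltjes \cite{S87} and underlies Szeg\H{o}'s computation of the velocity \cite[Theorem 6.12.1]{S75}; subtracting a constant to obtain an integrand of one sign is Markov's device (see the historical notes in \cite{CCR}). Testing a positive quadrature formula on a polynomial with prescribed signs is familiar from the separation theorems of Chebyshev, Markov and Stieltjes \cite[Section 3.41]{S75}. The step that we have not found in the literature on Markov's theorem is to take the zeros of the test polynomial partly from one set of nodes and partly from the other. It is a polynomial counterpart of the intersection of subspaces in the proofs of the Courant--Fischer and Weyl theorems \cite[Sections 4.2 and 4.3]{HJ13}.

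Section \ref{pre} recalls Szeg\H{o} quadrature, with its proof. In Section \ref{main}, Proposition \ref{count} and Theorem \ref{fixed} give the circular Markov theorem with a fixed zero; we then treat complex conjugate zeros by the same method. Section \ref{examples} contains two examples.

\section{Preliminaries}\label{pre}

By a \emph{measure} we mean a finite nonnegative measure with infinite support on the unit circle, parametrized by $z=e^{i\theta}$. Intervals of values of $\theta$ are identified with arcs. Let $Q_{n-1}$ be the monic orthogonal polynomial of degree $n-1$ for a measure $\dd\mu$, and put $Q_{n-1}^*(z)=z^{n-1}\overline{Q_{n-1}(1/\overline z)}$. The POPUC of degree $n$ associated with $\dd\mu$ are
\[
P(z)=zQ_{n-1}(z)-\overline b\,Q_{n-1}^*(z)\qquad(|b|=1).
\]
We use two textbook facts (see \cite{JNT89} or \cite[Section 2.14]{S11}): $P$ has $n$ distinct zeros $e^{i\theta_0},\dots,e^{i\theta_{n-1}}$ on the unit circle, and
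\begin{equation}\label{orth}
\int z^{-j}P(z)\,\dd\mu(\theta)=0\qquad(j=1,\dots,n-1).
\end{equation}

The \emph{Szeg\H{o} quadrature formula} \cite{JNT89} states that there are numbers $\lambda_j>0$ such that
\begin{equation}\label{quad}
\int F(\theta)\,\dd\mu(\theta)=\sum_{j=0}^{n-1}\lambda_jF(\theta_j)
\end{equation}
for every trigonometric polynomial $F$ of degree at most $n-1$. To see this, let $\ell_j(z)$ be the Lagrange basis polynomials for the zeros of $P$, and put $\lambda_j=\int\ell_j\,\dd\mu$ and $E=F-\sum_jF(\theta_j)\ell_j$. Then $z^{n-1}E$ is a polynomial in $z$ of degree at most $2n-2$ that vanishes at the zeros of $P$. Hence $E$ is a linear combination of $z^{-1}P,\dots,z^{-(n-1)}P$, and \eqref{orth} gives \eqref{quad}. Taking $F=|\ell_j|^2$ shows that $\lambda_j>0$.

\section{Main results}\label{main}

If a weight is lowered on an arc and raised off it, the arc cannot gain many zeros.

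\begin{proposition}\label{count}
Let $P$ and $R$ be POPUC of degree $n$ associated with measures $\dd\mu$ and $h\,\dd\mu$, respectively. Let $\alpha<\beta<\alpha+2\pi$ and $c>0$, and suppose that
\[
h<c\ \text{ on }(\alpha,\beta),\qquad h>c\ \text{ on }(\beta,\alpha+2\pi).
\]
If $P$ has $m$ zeros on the open arc $(\alpha,\beta)$, then $R$ has at most $m+1$ zeros on the closed arc $[\alpha,\beta]$.
\end{proposition}

\begin{proof}
Otherwise $R$ has at most $n-m-2$ zeros on $(\beta,\alpha+2\pi)$. Together with the $m$ zeros of $P$ on $(\alpha,\beta)$, they form a set $Z$ of at most $n-2$ points. Thus
\begin{equation}\label{F}
F(\theta)=\sin\frac{\theta-\alpha}{2}\,\sin\frac{\theta-\beta}{2}\,\prod_{w\in Z}|e^{i\theta}-w|^2
\end{equation}
is a trigonometric polynomial of degree at most $n-1$, the product of the two sines having degree one. It vanishes on $Z$, is nonpositive on $[\alpha,\beta]$, and is nonnegative on $[\beta,\alpha+2\pi]$. So $F\ge0$ at every zero of $P$ and $F\le0$ at every zero of $R$, and \eqref{quad}, applied to each measure, gives
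\[
\int F\,(h-c)\,\dd\mu=\int F\,h\,\dd\mu-c\int F\,\dd\mu\le0.
\]
But $F\,(h-c)$ is nonnegative and vanishes at only finitely many points, while $\dd\mu$ has infinite support. This is a contradiction.
\end{proof}

From now on $t$ ranges over an open interval $I$, and
\[
\dd\mu(\theta;t)=\omega(\theta;t)\,\dd\mu(\theta)\qquad(\theta\in[\theta_0,\theta_0+2\pi))
\]
is a measure for each $t$, where $\omega$ is positive and differentiable in $t$. We define $A$ by \eqref{A}, and $P(\cdot;t)$ denotes a POPUC of degree $n\ge2$ associated with $\dd\mu(\theta;t)$.

\begin{theorem}\label{fixed}
Suppose that, for each $t\in I$, $P(e^{i\theta_0};t)=0$ and $A(\cdot;t)$ is strictly increasing on $(\theta_0,\theta_0+2\pi)$. Let
\[
\theta_0<\theta_1(t)<\dots<\theta_{n-1}(t)
\]
be the arguments in $[\theta_0,\theta_0+2\pi)$ of the zeros of $P(\cdot;t)$. Then $\theta_1,\dots,\theta_{n-1}$ are strictly increasing on $I$.
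\end{theorem}

\begin{proof}
Fix $s<t$ and put $h=\omega(\cdot;t)/\omega(\cdot;s)$. For any two angles $\theta$ and $\psi$, the mean value theorem applied to $u\mapsto\log\big(\omega(\psi;u)/\omega(\theta;u)\big)$ gives $u\in(s,t)$ with
\begin{equation}\label{mvt}
\log h(\psi)-\log h(\theta)=(t-s)\big(A(\psi;u)-A(\theta;u)\big).
\end{equation}
Hence $h$ is strictly increasing on $(\theta_0,\theta_0+2\pi)$. For $1\le k\le n-1$, Proposition \ref{count} with $\alpha=\theta_0$, $\beta=\theta_k(s)$, $c=h(\beta)$ and $m=k-1$ shows that $P(\cdot;t)$ has at most $k$ zeros on $[\theta_0,\theta_k(s)]$. It has $k+1$ zeros on $[\theta_0,\theta_k(t)]$, so $\theta_k(t)>\theta_k(s)$.
\end{proof}

\begin{obs}
Theorem \ref{fixed} contains \cite[Theorem 3.1]{C22}. That theorem also assumes that $\omega$ and $\partial_t\omega$ are continuous and that $|\partial_t\omega|$ has a $\mu$-integrable majorant independent of $t$. It is phrased for a continuous branch $\zeta(t)$ of zeros other than the fixed one, and such a branch is $e^{i\theta_k(t)}$ for a single $k$. Indeed, the majorant makes the moments continuous in $t$. Hence so are the coefficients of $Q_{n-1}$, the number $\overline b=e^{i\theta_0}Q_{n-1}(e^{i\theta_0})/Q^*_{n-1}(e^{i\theta_0})$, and the zeros of $P$. Being simple, the zeros never meet, so they keep their labels.
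\end{obs}

This completes the proof of the circular Markov theorem with a fixed zero. The rest of the section is supplementary. A symmetric arc in Proposition \ref{count} gives the companion result for complex conjugate zeros.

\begin{theorem}\label{conj}
Let $\theta_0=-\pi$. Suppose that the coefficients of $P(\cdot;t)$ are continuous in $t$ and that $P(e^{\pm i\varphi(t)};t)=0$, where $\varphi:I\to(0,\pi)$ is continuous. If, for each $t\in I$, $A(\theta;t)$ is a strictly increasing function of $|\theta|$ for $\theta\in[-\pi,\pi)$, then $\varphi$ is strictly increasing on $I$.
\end{theorem}

\begin{proof}
The zeros are simple and continuous in $t$, so the number $m$ of them on $(-\varphi(t),\varphi(t))$ is constant. Fix $s<t$. By \eqref{mvt}, $h=\omega(\cdot;t)/\omega(\cdot;s)$ is a strictly increasing function of $|\theta|$. By Proposition \ref{count} with $\beta=-\alpha=\varphi(s)$ and $c=h(\beta)$, $P(\cdot;t)$ has at most $m+1$ zeros on $[-\varphi(s),\varphi(s)]$. It has $m+2$ zeros on $[-\varphi(t),\varphi(t)]$, so $\varphi(t)>\varphi(s)$.
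\end{proof}

\begin{obs}
In \cite[Theorem 3.2]{C22}, $A(\cdot;t)$ is continuous on $[-\pi,\pi)$, strictly decreasing on $(-\pi,0)$ and strictly increasing on $(0,\pi)$, but no symmetry is stated. The sign analysis in its proof uses
\begin{equation}\label{sym}
A(-\varphi(t);t)=A(\varphi(t);t),
\end{equation}
and Section \ref{counter} shows that the conclusion can fail without this condition. In all the applications of that theorem in \cite{C22}, $A$ is even.
\end{obs}

When the zeros are differentiable, \eqref{F} also yields the sign of their velocities, and \eqref{sym} can replace evenness. The argument is Szeg\H{o}'s \cite[Theorem 6.12.1]{S75}, carried over to the circle.

\begin{proposition}\label{speed}
Suppose that, at $t=s$, the arguments $\theta_j(t)$ of all the zeros of $P(\cdot;t)$ are differentiable and the moments of $\dd\mu(\theta;t)$ can be differentiated under the integral sign. Let $\alpha(t)$ and $\beta(t)$ be two of these arguments, with $\alpha<\beta<\alpha+2\pi$. If, for some real $c$, $A(\cdot;s)<c$ on the arc $(\alpha(s),\beta(s))$ and $A(\cdot;s)>c$ on the arc $(\beta(s),\alpha(s)+2\pi)$, then $\beta'(s)>\kappa\,\alpha'(s)$ for some $\kappa>0$.
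\end{proposition}

\begin{proof}
Define $F$ by \eqref{F}, with the endpoints $\alpha(s)$, $\beta(s)$ and with $Z$ the set of the other $n-2$ zeros of $P(\cdot;s)$. By \eqref{quad},
\[
\int F(\theta)\,\dd\mu(\theta;t)=\sum_j\lambda_j(t)F(\theta_j(t)).
\]
At $t=s$ each $F(\theta_j(t))$ vanishes, hence so does the integral, and each $\lambda_j(t)=\int\ell_j\,\dd\mu(\theta;t)$ is continuous. Divide by $t-s$ and let $t\to s$. Since $F'$ vanishes on $Z$, we obtain, at $t=s$,
\[
\lambda_\alpha F'(\alpha)\,\alpha'+\lambda_\beta F'(\beta)\,\beta'
=\int F\,A\,\dd\mu(\theta;s)=\int F\,(A-c)\,\dd\mu(\theta;s)>0,
\]
where $\lambda_\alpha$ and $\lambda_\beta$ are the quadrature weights at $\alpha$ and $\beta$. Finally, $F'(\alpha)<0<F'(\beta)$.
\end{proof}

The choice $\alpha=\theta_0$, $\beta=\theta_k$ gives $\theta_k'>0$ in Theorem \ref{fixed}. The choice $\beta=-\alpha=\varphi$ gives $\varphi'>0$ in the setting of \cite[Theorem 3.2]{C22} with \eqref{sym} added.

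\section{Examples}\label{examples}

\subsection{Jacobi--Szeg\H{o} polynomials}
Let $r>-1/2$ and
\[
\dd\mu(\theta;t)=e^{t\theta}\Big(\sin\frac{\theta}{2}\Big)^{2r}\dd\theta\qquad(\theta\in[0,2\pi)).
\]
The POPUC of degree $n$ that vanishes at $1$ is a constant multiple of
\[
(z-1)\,{}_2F_1(1-n,\,r+1-it;\,2r+2;\,1-z)
\]
(see \cite[Section 4.3]{C22}, where the parameter is $s=-t$). Here $A(\theta;t)=\theta$, so by Theorem \ref{fixed} the zeros of the hypergeometric factor move strictly counterclockwise as $t$ runs through $\mathbb R$. For this range of $r$, that is the monotonicity theorem of \cite{DR13}.

\subsection{Conjugate zeros without symmetry}\label{counter}
Let $\dd\mu$ be Lebesgue measure on $[-\pi,-\pi/2]\cup[0,\pi/2]$, and let
\[
\omega(\theta;t)=e^{tA(\theta)},\qquad A(\theta)=3|\theta|+2\theta\qquad(\theta\in[-\pi,\pi)).
\]
The function $A$ is bounded and continuous on $[-\pi,\pi)$, strictly decreasing on $(-\pi,0)$ and strictly increasing on $(0,\pi)$. The POPUC of degree two with $b=-1$ is $z^2-2z\cos\varphi(t)+1$, where $\varphi(t)\in(0,\pi)$ is given by
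\[
\cos\varphi(t)=\int\cos\theta\,\dd\mu(\theta;t)\Big/\int\dd\mu(\theta;t).
\]
Its zeros are $e^{\pm i\varphi(t)}$. Since $\int\dd\mu=\pi$ and $\int\cos\theta\,\dd\mu=0$, we have $\varphi(0)=\pi/2$ and
\[
-\pi\,\varphi'(0)=\int_{\pi/2}^{\pi}\theta\cos\theta\,\dd\theta+5\int_0^{\pi/2}\theta\cos\theta\,\dd\theta=2\pi-6>0.
\]
Thus $e^{i\varphi(t)}$ moves clockwise near $t=0$, and a condition such as \eqref{sym} is needed in the theorem on conjugate zeros.

\end{document}
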